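\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Self-similar fragmentation with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body in $\R^d$ is broken by random planar cracks, at rates that depend on the shape of each fragment and on the cracks around it. We find the critical decay of this dependence for dynamical scaling. If the influence of everything beyond $r$ fragment diameters is $O(r^{-\gamma})$ with $\gamma>d/2$, then the pattern converges to a unique self-similar state, however strong the interaction. For every $\gamma<d/2$ there is an interaction under which the mass distribution has no scaling limit.
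\end{abstract}

\maketitle

\section{Introduction}

A crushed rock, a drying layer of clay or a coating under strain breaks into ever smaller pieces, whose statistics soon appear to depend on time only through one length scale. The probabilistic theory of this \emph{dynamical scaling} began with Kolmogorov \cite{kolmogorov} and Filippov \cite{filippov} and is presented in \cite{bertoin}. On the analytic side \cite{escobedo} the basic object is the equation
\begin{equation}\label{eq:frag}
\frac{\partial f(t,x)}{\partial t}=\int_x^\infty \frac1y h\Bigl(\frac xy\Bigr)y^\alpha f(t,y)\,dy-x^\alpha f(t,x)
\end{equation}
for the number density of particles of mass $x$, where $\alpha>0$ and $\int_0^1zh(z)\,dz=1$. Biedrzycka and Tyran-Kami\'nska \cite{btk} proved that all solutions of unit mass approach a self-similar one in $L^1(x\,dx)$ exactly when $\int_0^1zh(z)|\log z|\,dz<\infty$.

Equation \eqref{eq:frag} assumes that a particle is described by its mass alone and that particles break independently. In a cracking solid the pieces have shapes, and a crack changes the load far away from itself. In this paper we drop both assumptions and ask how far the interaction may reach before scaling is lost.

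Let $d\ge1$. A \emph{body} is a compact convex set $K\subset\R^d$ with nonempty interior. We write $|K|$, $D(K)$ and $w(K)$ for its volume, diameter and mean width, and $K^r$ for its closed $r$-neighbourhood. Balls $B(x,r)$ are closed and $B_r=B(0,r)$. Let $\Lambda$ be the measure on hyperplanes under which the unit normal is uniform and the signed distance from the origin has Lebesgue measure. The hyperplanes meeting $K$ then have measure $w(K)$.

In isolation, a body $K$ would be split along a hyperplane $H$ at rate $q(K,dH)$. Here $q$ is a kernel carried by the hyperplanes meeting the interior of $K$, with finite total mass $a(K)$. We assume the following.
\begin{enumerate}[({A}1)]
\item For some $\beta>0$ we have $q(x+rK,x+rE)=r^\beta q(K,E)$ for all $x\in\R^d$, $r>0$. Moreover, $0<a(K')\le a(K)$ if $K'\subset K$.
\item For some $C,\kappa>0$ we have $q(K,E)\le Ca(K)\bigl(\Lambda(E)/w(K)\bigr)^\kappa$.
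\item For each $\varepsilon\in(0,1)$ there is $c>0$ such that, if $B_\varepsilon\subset K\subset B_{1/\varepsilon}$, then $q(K,\cdot)\ge c\Lambda$ on the hyperplanes meeting $B_{\varepsilon/2}$.
\end{enumerate}
These conditions hold for the natural geometric versions of \eqref{eq:frag}; see Example~\ref{ex:q}.

Starting from a body $W$ at time $0$, finitely many splits produce a \emph{history} $T$, the set of all bodies that have appeared, each labelled with its birth time. The bodies not yet split are the \emph{fragments}. The \emph{view} $T|_A$ from a closed set $A$ consists of two lists: the labelled bodies of $T$ contained in $A$, and the labelled fragments meeting $A$. An \emph{interaction of order} $\gamma>0$ is a measurable function $\psi(t,T,K,H)$, where $K$ is a fragment of $T$, with the following properties.
\begin{enumerate}[({B}1)]
\item $M^{-1}\le\psi\le M$ for some $M\ge 1$.
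\item $\psi$ is unchanged when space is translated, and when all lengths are multiplied by $r$ and all times by $r^{-\beta}$.
\item For some $M_1$, if $r\ge D(K)$ and $T|_{K^r}=T'|_{K^r}$, then
\[
|\psi(t,T,K,H)-\psi(t,T',K,H)|\le M_1\bigl(D(K)/r\bigr)^\gamma .
\]
\end{enumerate}
The constants $M$ and $M_1$ may be arbitrarily large. We study the Markov process $\{T_t\}_{t\ge0}$ of histories in which a fragment $K$ is split along $H$ at rate
\[
\psi(t,T_{t-},K,H)\,q(K,dH).
\]
Let $\T_t$ be the family of fragments at time $t$. Let $Y_t$ be the volume of the fragment containing an independent uniform point of $W$. The law of $Y_t$ is the expected distribution of mass, so it plays the role of $xf(t,x)\,dx$. For a family $\T$ of bodies, $[\T]_R$ denotes the subfamily of those meeting $B_R$, and $d_{TV}$ is the total variation distance between laws.

The critical order turns out to be $d/2$.

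\begin{theorem}\label{thm:main}
\begin{enumerate}[\upshape (i)]
\item Let $q$ satisfy {\upshape (A1)--(A3)} and let $\psi$ be an interaction of order $\gamma>d/2$. There are a stationary random tessellation $\T_*$ of $\R^d$ and constants $C,\nu>0$ such that
\[
d_{TV}\Bigl([t^{1/\beta}(\T_t-x)]_R,[\T_*]_R\Bigr)\le C\Bigl(\frac{w(W)}{\dist(x,\partial W)}\Bigr)^{1/2}\Bigl(\frac{R^\beta}{t\,w(W)^\beta}\Bigr)^{\nu}
\]
for every body $W$, every interior point $x$ of $W$, and all $R\ge1$, $t>0$. In particular, $t^{d/\beta}Y_t$ converges in total variation, with error $O(t^{-\nu})$, to a law on $(0,\infty)$ that does not depend on $W$.
\item Let $q(K,dH)=|K\cap H|_{d-1}\Lambda(dH)$, which corresponds to \eqref{eq:frag} with $\alpha=1$ and $h=2$, and let $W=[0,1]^d$. For every $\gamma\in(0,d/2)$ there is an interaction of order $\gamma$ such that, for no function $s$, does $s(t)Y_t$ converge in distribution to a random variable with values in $(0,\infty)$.
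\end{enumerate}
\end{theorem}

For binary splitting the logarithmic condition of \cite{btk} always holds, so the failure in (ii) is due to the interaction alone. The case $\gamma=d/2$ is left open.

We know of no published result on the large time behaviour of fragments with long-range interactions. Geometric models with independent fragments include the STIT tessellations \cite{nagelweiss} and the cell division schemes of Cowan \cite{cowan}. Schreiber and Th\"ale \cite{schreiberthale} constructed a self-similar tessellation for independent fragments with $a=w$, assuming that an auxiliary chain of shapes has a unique invariant law. Mart\'inez and Nagel \cite{martineznagel} proved existence for some other rates. Interactions were treated by Georgii, Schreiber and Th\"ale \cite{gst}, who obtained a variational principle and an existence theorem on a bounded time interval. The nearest analogue of Theorem~\ref{thm:main} lies in the theory of $g$-measures, where square summable variations imply uniqueness \cite{johanssonoberg} and the exponent $2$ cannot be increased \cite{bhs}. Our proof of (ii) borrows from Bramson and Kalikow \cite{bramsonkalikow} the idea of a hierarchy of majority votes.

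The exponent can be guessed as follows. If two patterns agree in a ball containing $r^d$ fragments, then the rates well inside the ball differ by about $r^{-\gamma}$. Coupling the cracks one at a time produces about $r^{d-\gamma}$ errors, and so needs $\gamma>d$. The relative entropy of the two evolutions is only of order $r^{d-2\gamma}$. The difficulty is that information can be passed on from the boundary of the ball through all intermediate scales. In Lemma~\ref{l:entropy} we control this by comparing the relative entropies in all subregions with a random growth process, whose rates involve the \emph{squares} of the bounds in (B3). Hierarchies of local entropies, and their comparison with a growth process, are due to Lacker \cite{lacker} and to Lacker, Yeung and Zhou \cite{lyz}, in the setting of mean field diffusions. As in \cite{btk}, we also follow a tagged fragment in self-similar variables. Part (i) is proved in Section~\ref{s:coupling} and part (ii) in Section~\ref{s:examples}.

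\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. In Lemmas~\ref{l:crack}--\ref{l:Z} they depend only on $d$, $q$ and $M$. We may decrease $\kappa$, so we assume that $\kappa\le\min\{1/2,\beta\}$. We have $cD(K)\le w(K)\le D(K)$, and (A1) gives
\begin{equation}\label{eq:a}
cr^\beta\le a(K)\le Cw(K)^\beta\quad\text{if $K$ contains a ball of radius $r$.}
\end{equation}
Since each fragment splits at rate at most $Ma(W)$, the number of fragments is dominated by a Yule process and there is no explosion. A nonnegative function of the process with nonpositive drift is a supermartingale, by localization and Fatou's lemma.

We use the standard formula for the likelihood of a marked point process $\xi$ on a time interval $(t,\infty)$. Let $\xi(u)$ denote its restriction to $(t,u]$.

\begin{proposition}[\cite{jacod,bremaud}]\label{p:lik}
Let $m_s(dz)$ be a kernel determined by the points of $\xi$ before time $s$, with total mass at most a constant times one plus the number of these points. Suppose that, under each of two measures $\Pb$ and $\Pb'$, the process $\xi$ has an intensity $\psi_s(z)m_s(dz)$ with respect to some filtration, where $M^{-1}\le\psi_s\le M$. Let $\bar\psi_s$ and $\bar\psi'_s$ be the respective conditional expectations of $\psi_s$ given the points before $s$. Then the two laws of $\xi(u)$ are equivalent, with density
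\[
\prod_{(s,z)\in\xi(u)}\frac{\bar\psi_s(z)}{\bar\psi'_s(z)}\;\exp\Bigl(-\int_t^u\!\!\int(\bar\psi_s-\bar\psi'_s)\,dm_s\,ds\Bigr).
\]
\end{proposition}

Let $I(u)$ be the relative entropy of the first of these laws with respect to the second. Taking the expected logarithm of the density and using $x\log(x/y)-x+y\le(x-y)^2/y$, we see that $I$ is absolutely continuous and
\begin{equation}\label{eq:prod}
\frac{dI}{ds}\le M\,\Ex\int(\bar\psi_s-\bar\psi'_s)^2\,dm_s\quad\text{for a.e. }s.
\end{equation}

The last preliminary is the effect of one crack. By (B1), a fragment $K$ splits at a rate between $a(K)/M$ and $Ma(K)$. Given the past and the fact that it splits, the law of $H$ is at most $M^2q(K,\cdot)/a(K)$. We call such a law \emph{admissible}. Let $K_+,K_-$ be the two pieces and put
\[
\zeta=\log\frac{w(K)}{\max\{w(K_+),w(K_-)\}},\qquad b=\frac{\kappa}{4\beta}.
\]

\begin{lemma}\label{l:crack}
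There is a nonincreasing function $m$, with $m(s)\le1-c\min\{s,1\}$ and $m(s)\to0$ as $s\to\infty$, such that for every body $K$ and every admissible law
\begin{enumerate}[\upshape (a)]
\item $\Pb(H\cap B(x,r)\ne\emptyset)\le C(r/w(K))^\kappa$ for all $x$ and $r$;
\item $\Ex e^{-s\zeta}\le m(s)$ for all $s\ge0$;
\item $\Ex\bigl(a(K)/a(K_\pm)\bigr)^{2b}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (A2). Let $\omega w(K)$ be the smaller of the widths of $K_+$ and $K_-$ in the direction normal to $H$. The set $\{\omega\le\varepsilon\}$ has $\Lambda$-measure at most $2\varepsilon w(K)$, so $\Pb(\omega\le\varepsilon)\le C\varepsilon^\kappa$. Each piece contains a homothetic copy of $K$ with ratio $\omega w(K)/D(K)$, centred at a point of the piece farthest from $H$. Thus $a(K_\pm)\ge c\omega^\beta a(K)$, which gives (c).

The difference between the support functions of $K$ and $K_\pm$ is nonnegative and $2D(K)$-Lipschitz on the unit sphere. It is at least $\omega w(K)$ at one of the normals of $H$, and hence at least $\omega w(K)/2$ on a cap of measure at least $c\omega^{d-1}$. Integrating over the sphere yields $\zeta\ge c\omega^d$. Therefore $\Pb(\zeta\le\varepsilon)\le C\varepsilon^{\kappa/d}$, and (b) follows.
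\end{proof}

\section{Construction of coupled Markov processes}\label{s:coupling}

We couple two processes with different initial bodies so that they eventually coincide near the origin. Lemmas~\ref{l:V} and \ref{l:Z} are a priori bounds that use only (B1). Lemma~\ref{l:entropy} shows that agreement in a ball is likely to survive a doubling of time, and Lemma~\ref{l:attempt} shows how agreement is created.

Suppose that the origin is an interior point of $W$. By (A2), almost surely no crack passes through it. Let $K_t$ be the fragment containing it. With $\chi=\kappa/4$ define
\[
V(t,K)=y^{2\chi}z^{-3\chi}+y^\chi,\quad\text{where}\quad y=t^{1/\beta}w(K),\quad z=t^{1/\beta}\dist(0,\partial K).
\]
Since $z\le y$, we have $V\ge z^{-\chi}+y^\chi\ge1$.

\begin{lemma}\label{l:V}
For $0<s\le t$ we have
\begin{equation}\label{eq:drift}
\Ex\bigl(V(t,K_t)\mid T_s\bigr)\le(s/t)^cV(s,K_s)+C.
\end{equation}
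For $t\ge w(W)^{-\beta}$ we have
\begin{equation}\label{eq:V0}
\Ex V(t,K_t)\le C\bigl(w(W)/\dist(0,\partial W)\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_1+V_2$ for the two terms. Between cracks $t\partial_tV_1=-(\chi/\beta)V_1$ and $t\partial_tV_2=(\chi/\beta)V_2$. By \eqref{eq:a}, the splitting rate multiplied by $t$ lies between $cz^\beta$ and $Cy^\beta$. A crack changes $\varrho=\dist(0,\partial K)$ into $\varrho'=\min\{\varrho,\dist(0,H)\}$. Since $3\chi<\kappa$, Lemma~\ref{l:crack}(a) gives $\Ex(\varrho/\varrho')^{3\chi}\le1+C(z/y)^\kappa$. Hence a crack multiplies $V_1$ on average by at most $m(2\chi)+C(z/y)^\kappa$. This factor is bounded, and it is at most $1$ if $y\ge C_0z$ with $C_0$ large. A crack multiplies $V_2$ on average by at most $m(\chi)<1$. The drift $\mathcal LV$ therefore satisfies
\[
t\mathcal LV+\frac{\chi}{2\beta}V\le\Bigl[Cy^{\beta-\chi}1_{\{y<C_0z\}}-cz^\beta y^\chi\Bigr]+\Bigl[(C-cz^\beta)y^\chi-\frac{\chi}{2\beta}y^{2\chi}z^{-3\chi}\Bigr].
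\]
The first bracket is negative if $y\ge C_0z$, and at most $Cy^{\beta-\chi}-cy^{\beta+\chi}$ otherwise. The second is negative if $z$ exceeds a constant, and at most $Cy^\chi-cy^{2\chi}$ otherwise. Both are thus bounded above, which proves \eqref{eq:drift}.

The same computation applies to $V(t+t_0,K_t)$, $t\ge0$, with $t_0=w(W)^{-\beta}$. Since $3\chi\le1/2$ and $V(t,K)\le CV(t+t_0,K)$ for $t\ge t_0$, we obtain \eqref{eq:V0}.
\end{proof}

Next we control all the descendants of one body at once.

\begin{lemma}\label{l:Z}
There are constants $p,N$ and a function $Z=Z(t,\Q)\ge3$, defined for $t\ge1$ and for finite partitions $\Q$ of bodies $S\subset B_1$ into bodies, with the following properties.
\begin{enumerate}[\upshape (a)]
\item If $S$ is a body of the history and $\Q_t$ is the set of fragments contained in $S$, then $Z(t,\Q_t)$ is a supermartingale.
\item If $S\supset B_\varepsilon$ and $t\le2$, then $Z(t,\{S\})$ is bounded in terms of $\varepsilon$.
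\item $\#\Q\le t^NZ$ and $\sum_{K\in\Q}w(K)^pa(K)\le Ct^{-1-b}Z$.
\item $a(K)\le Ct^{-1}\log(tZ)$ for all $K\in\Q$.
\item A ball of radius $\rho\le1$ meets at most $C\log(Z/\rho)$ bodies $K\in\Q$ with $w(K)\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_k$ be a $2^{-k}$-net of $B_2$ with at most $C2^{kd}$ points, and let $\Phi(y)=\exp(-\theta y^{-\kappa})$, where $\theta$ is a large constant. Put $Z=3+Z_1+Z_2+Z_3$, where
\begin{gather*}
Z_1=\sum_{K\in\Q}w(K)^pa(K)^{-b}e^{ta(K)/(2M)},\qquad Z_2=t^{-N}\sum_{K\in\Q}\bigl(1+t^{p/\beta}w(K)^p\bigr),\\
Z_3=\sum_{k\ge0}2^{-k(d+1)}\sum_{x\in G_k}\ \prod_{K\in\Q:\,K\cap B(x,2^{1-k})\ne\emptyset}\bigl(1+\Phi(2^kw(K))\bigr).
\end{gather*}
By Lemma~\ref{l:crack} and the Cauchy--Schwarz inequality, we can fix $p\ge\beta+1$ so large that
\[
\Ex\sum_\pm\Bigl(\frac{w(K_\pm)}{w(K)}\Bigr)^p\Bigl(\frac{a(K)}{a(K_\pm)}\Bigr)^b\le Cm(2p)^{1/2}\le\frac12 .
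\]
As $a(K_\pm)\le a(K)$, a split on average at least halves the term of $K$ in $Z_1$. It occurs at rate at least $a(K)/M$, so $Z_1$ has nonpositive drift. A split increases $Z_2$ on average by at most $t^{-N}$, and it occurs at rate at most $Cw(K)^\beta\le Ct^{-1}(1+t^{p/\beta}w(K)^p)$. The drift of $Z_2$ is thus at most $(C+p/\beta-N)Z_2/t$, which is negative for large $N$.

Now consider one product in $Z_3$, with ball $B$, and a fragment $K$ meeting $B$. Put $y=2^kw(K)$ and $s=\theta\kappa y^{-\kappa}$, so that $\Phi(ye^{-\zeta})\le\Phi(y)e^{-s\zeta}$. If $H$ misses $B$, then only one piece meets $B$. If $H$ meets $B$, we use $(1+\Phi)^2\le1+3\Phi$. The split therefore replaces the factor $1+\Phi(y)$ by a factor of mean at most
\[
1+\Phi(y)\,\Ex\bigl[e^{-s\zeta}(1+2\cdot1_{\{H\cap B\ne\emptyset\}})\bigr]\le1+\Phi(y)\bigl(m(s)+2\min\{m(s),Cs/\theta\}\bigr).
\]
Choose $s_0\ge1$ with $m(s_0)\le1/3$. The last bracket is at most $1$ for $s\ge s_0$. For $s\le s_0$ it is at most $1-cs/s_0+2Cs/\theta$, which is at most $1$ if $\theta$ is large. This proves (a).

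Part (b) follows from \eqref{eq:a}. Part (c) follows from the definition of $Z_2$ and from $e^{u/(2M)}\ge cu^{1+b}$. If $a(K)\ge1/t$, then $w(K)^pa(K)^{-b}\ge ct^{-p/\beta}$, so $Z_1\le Z$ gives (d). If $a(K)<1/t$, then (d) is trivial. For (e) take $k$ with $\rho\le2^{-k}<2\rho$. A ball of radius $\rho$ meeting $S$ lies in some $B(x,2^{1-k})$ with $x\in G_k$. The corresponding product is at most $2^{k(d+1)}Z$, and each body counted in (e) contributes a factor of at least $1+\Phi(1/2)$.
\end{proof}

For the rest of this section let $\gamma>d/2$. Decreasing $\gamma$, we may assume that $\gamma\le d$. The next lemma is the only place where (B3) is used.

\begin{lemma}\label{l:entropy}
There are $\eta>0$, $t_*$ and $C$ with the following property. Let $T,T'$ be histories at a time $t\ge t_*$, let $S\subset B_1$ be a body of $T$, and let $\Q$ be the set of fragments of $T$ in $S$. Suppose that $G=B_{R+t^{-\eta}}$, with $R>0$, lies in the interior of $S$ and that $T|_G=T'|_G$. Then the evolutions of $T$ and $T'$ on $(t,2t]$ can be coupled so that their views from $B_R$ coincide throughout, except with probability at most $C(t^{-\eta}Z(t,\Q))^{1/2}$.
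\end{lemma}

\begin{proof}
Let $\Pb,\Pb'$ be the laws of the two evolutions. Write $Z_s=Z(s,\Q_s)$ for the first one, so that $\Ex Z_s\le Z_t$. For a closed set $A\subset G$, let $\xi_A(s)$ be the list of splits, during $(t,s]$, of fragments meeting $A$. Together with the common initial view, it determines the view from $A$ at time $s$. If $A\subset A'$, then $\xi_A(s)$ is a function of $\xi_{A'}(s)$.

Proposition~\ref{p:lik} applies to $\xi_A$. Let $I_A(s)$ be the relative entropy of the law of $\xi_A(s)$ under $\Pb$ with respect to its law under $\Pb'$. By Pinsker's inequality it suffices to show that
\begin{equation}\label{eq:goal}
I_{B_R}(2t)\le Ct^{-\eta}Z_t .
\end{equation}
Indeed, we can then couple the two lists $\xi_{B_R}(2t)$ maximally and complete each evolution from its conditional law. By \eqref{eq:prod},
\begin{equation}\label{eq:dI}
\frac{dI_A}{ds}\le M\,\Ex\sum_{K\cap A\ne\emptyset}a(K)\Delta_K^2 .
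\end{equation}
Here the sum is over the fragments at time $s$, and $\Delta_K$ is the supremum over $H$ of the absolute difference between the conditional expectations of $\psi(s,T_s,K,H)$, given $\xi_A(s)$, under $\Pb$ and $\Pb'$. In particular, Lemma~\ref{l:Z}(c) gives the crude bound
\begin{equation}\label{eq:crude}
I_A(s)\le Ct^{N+1}Z_t,\qquad A\subset G,\ s\le2t.
\end{equation}
For $A\subset A'\subset G$, let $\tau(A,A')$ be the total variation distance between the conditional laws of $\xi_{A'}(s)$, given $\xi_A(s)$, under $\Pb$ and $\Pb'$. The chain rule and Pinsker's inequality yield
\begin{equation}\label{eq:chain}
\Ex\,\tau(A,A')^2\le I_{A'}(s)-I_A(s).
\end{equation}

\emph{Step 1: scales.} Choose, in this order, integers $j_0$, $i_0$, a number $\eta$ and an integer $i_1\ge i_0$ such that
\begin{gather*}
j_0=3d+5,\qquad(2\gamma-d)i_0\ge d+3+2\gamma j_0,\\
\eta=b/(pi_0+1),\qquad\eta\beta(i_1+1)\ge N+1+\eta .
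\end{gather*}
Note that $i_0>j_0$. Put $L=t^\eta$ and $\rho_i=L^{-i}$. A fragment $K\subset S$ is of \emph{class} $i$, where $i_0\le i\le i_1$, if $\rho_{i+1}<D(K)\le\rho_i$. By Lemma~\ref{l:Z}(c) and \eqref{eq:a}, the sum of $a(K)$ over the fragments in $S$ that have no class is at most
\[
CL^{pi_0}t^{-1-b}Z_s+CL^{-\beta(i_1+1)}t^NZ_s\le CZ_s/(tL).
\]
If $Z_s>e^L$, then by Lemma~\ref{l:Z}(e) the sum of $a(K)$ over the fragments that have a class is at most $CL^{d(i_1+1)}\log(LZ_s)$, which is again at most $CZ_s/(tL)$. If $Z_s\le e^L$, then by Lemma~\ref{l:Z}(d),(e), for every cube $Q$ of side $\rho_j$ with $0\le j\le i$,
\begin{equation}\label{eq:class}
\sum_{K\text{ of class }i,\ K\cap Q\ne\emptyset}a(K)\le CL^{d(i-j)+d+2}/t .
\end{equation}

\emph{Step 2: a closed system of inequalities.} For $j_0\le j\le i_1$, the \emph{cubes of level} $j$ are the closed cubes of the grid $\rho_j\mathbb Z^d$ that meet $B_1$. For such a cube let $Q^+$ be its closed $2\rho_j$-neighbourhood. Let $A\subset G_0:=B_{R+1/(2L)}$ be closed. For large $t$ we have $Q^+\subset G$ whenever $Q$ meets $A$.

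Condition on $\xi_A(s)$ and consider a fragment $K$ of class $i$ that meets $A$. For $j_0\le j\le i$ let $Q_j$ be the first cube of level $j$, in a fixed enumeration, that meets $K\cap A$. Then $K^{\rho_j}\subset Q_j^+$, and $Q_{j+1}^+\subset K^{\rho_j}$ for $j<i$ if $t$ is large. Let $\phi_j$ be the conditional expectation under $\Pb$ of $\psi=\psi(s,T_s,K,H)$ given $\xi_{A\cup Q_j^+}(s)$. This is a function of that list, and it is an average of values of $\psi$ at histories with the same view from $K^{\rho_j}$. The two laws of the list are equivalent. Hence (B3) gives
\[
|\psi-\phi_j|\le M_1L^{-\gamma(i-j)}
\]
almost surely under both $\Pb$ and $\Pb'$. In the decomposition
\[
\psi=\phi_i+\sum_{j=j_0}^{i-1}(\phi_j-\phi_{j+1})+(\psi-\phi_{j_0}),
\]
the term with index $j\le i$ is a function of $\xi_{A\cup Q_j^+}(s)$ bounded by $CL^{-\gamma(i-j-1)}$. The number of terms is at most $i_1$. Consequently,
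\[
\Delta_K^2\le C\sum_{j=j_0}^iL^{-2\gamma(i-j-1)}\tau(A,A\cup Q_j^+)^2+CL^{-2\gamma(i-j_0)} .
\]
Multiply by $a(K)$ and sum over $K$, on the event $Z_s\le e^L$. By \eqref{eq:class} and $d<2\gamma\le2d$, a cube $Q$ of level $j$ gives $\tau(A,A\cup Q^+)^2$ a coefficient of at most
\[
\frac Ct\sum_{i\ge j}L^{d(i-j)+d+2-2\gamma(i-j-1)}\le\frac{CL^{3d+2}}t .
\]
By \eqref{eq:class} with $j=0$, the remaining terms add up to at most
\[
\frac Ct\sum_{i\ge i_0}L^{di+d+2-2\gamma(i-j_0)}\le\frac C{tL}.
\]
For the fragments excluded in Step 1 we use $\Delta_K\le M$. Combining this with \eqref{eq:dI} and \eqref{eq:chain}, we find $\lambda=CL^{3d+2}/t$ such that, for $A\subset G_0$ and a.e.\ $s\in(t,2t)$,
\begin{equation}\label{eq:hier}
\frac{dI_A}{ds}\le\lambda\sum_{Q\cap A\ne\emptyset}\bigl(I_{A\cup Q^+}(s)-I_A(s)\bigr)+\frac{CZ_t}{tL}.
\end{equation}
The sum runs over the cubes of all levels.

\emph{Step 3: the growth process.} Give every cube an independent Poisson clock of rate $\lambda$. Let $A_0=B_R$, and let $A_u$ absorb $Q^+$ whenever the clock of a cube $Q$ meeting $A_u$ rings. This is a Markov chain with finitely many states. Stop it at the first time $\sigma$ at which $A_u\not\subset G_0$; then $A_\sigma\subset G$. By \eqref{eq:hier}, the process $I_{A_u}(2t-u)+CuZ_t/(tL)$, stopped at $\min\{\sigma,t\}$, is a submartingale. Since $I_A(t)=0$, we get from \eqref{eq:crude}
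\begin{equation}\label{eq:dual}
I_{B_R}(2t)\le Ct^{N+1}Z_t\,\Pr(\sigma\le t)+CZ_t/L .
\end{equation}

Cut $[0,t]$ into at most $CL^{3d+2}$ intervals, so short that a given clock rings in a given interval with probability at most $\varepsilon_0$, a small constant. Fix one interval. Let $U_j$ be the union of the sets $Q^+$ over the cubes of levels at least $j$ that ring in it, with $U_{i_1+1}=\emptyset$. Suppose that all components of $U_{j+1}$ have diameter at most $\rho_j$, while some component of $U_j$ has diameter greater than $\rho_{j-1}=L\rho_j$. Then there is a sequence of $\lfloor cL\rfloor$ distinct ringing cubes of level $j$, each within distance $5\rho_j$ of the next. This has probability at most $C\rho_j^{-d}(C\varepsilon_0)^{\lfloor cL\rfloor}$.

Descending induction on $j$ now shows that, outside an event of probability at most $Ct^Ce^{-cL}$, in every interval all components of $U_{j_0}$ have diameter at most $\rho_{j_0-1}$. During an interval, $A_u$ can grow only inside those components that meet it at the start of the interval. Its total growth is then at most $CL^{3d+2}\rho_{j_0-1}=CL^{-2}<1/(2L)$. Thus $\Pr(\sigma\le t)\le Ct^Ce^{-cL}$, and \eqref{eq:dual} gives \eqref{eq:goal}.
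\end{proof}

Our coupling is built in \emph{steps}. A step covers a time interval determined by the joint past. During it each copy evolves, conditionally on the joint past, according to its own law. All spaces involved are standard Borel, so the couplings below can be chosen measurably in the starting histories.

\begin{lemma}\label{l:attempt}
For every $R_0$ there are $\delta,\varepsilon_*,C,c>0$ and an integer $n_1$ with the following property. Let two histories at time $1$ have fragments $K,K'$ at the origin with $V(1,K)+V(1,K')\le R_0$. There is a sequence of steps, called an \emph{attempt}, that covers the intervals $(1,2^{n_1}]$ and $(2^n,2^{n+1}]$, $n\ge n_1$, and stops at the first step declared a failure, such that
\begin{enumerate}[\upshape (a)]
\item the attempt never fails with probability at least $\delta$, and in that case the views from $B_{\varepsilon_*}$ coincide at all times from $2^{n_1}$ on;
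\item it fails at its $k$th step with probability at most $Ce^{-ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $\varepsilon\in(0,1)$, depending on $R_0$, such that $K$ and $K'$ lie between $B_\varepsilon$ and $B_{1/\varepsilon}$. Take a regular simplex centred at the origin with circumradius $\varepsilon/4$. Let $E_1,\dots,E_{d+1}$ be small neighbourhoods of its facet hyperplanes, so that any $H_i\in E_i$ bound a simplex $S$ with $B_{\varepsilon/(8d)}\subset S\subset B_{\varepsilon/2}$. After cuts along $H_1,\dots,H_{i-1}$, the fragment at the origin contains a ball of fixed radius around the centre of the $i$th facet. If the neighbourhoods are small enough, (A3) shows that its kernel $q$ is at least $c\Lambda$ on $E_i$.

In each copy, record the times and hyperplanes of the first $d+1$ splits of the fragment at the origin. After that, record all splits inside the resulting body up to time $t_1=2^{n_1}$. Let $\mu$ be the following law of such records. The first $d+1$ times are ordered uniform points of $(1,2)$, each $H_i$ has the normalized law $\Lambda$ on $E_i$, and $S$ then evolves with $\psi\equiv1$. By Lemma~\ref{l:Z}(a),(b), the mean of $Z(t_1,\Q_{t_1})$ under $\mu$ is at most a constant $C_1$ that does not depend on $n_1$. Hence, for some $N_1$ depending on $n_1$, the set $E$ of records that have at most $N_1$ splits and satisfy $Z(t_1,\Q_{t_1})\le4C_1$ has $\mu(E)\ge1/2$.

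If $\psi\equiv1$, the law of the record in either copy is at least $c\mu$, because the splitting rates are bounded and $q\ge c\Lambda$ on $E_i$. By Proposition~\ref{p:lik}, the true law has a density with respect to that one which is at least $M^{-N_1}e^{-CN_1t_1}$ on $E$. So both true laws dominate a fixed positive multiple of $\mu|_E$. We couple the first step so that, with a probability $2\delta>0$, the two records are equal and belong to $E$. We declare a failure otherwise. After a success the copies have the same history inside the same simplex $S$.

Let $r_{n_1}=\varepsilon/(16d)$ and $r_{n+1}=r_n-2^{-\eta n}$. On $(2^n,2^{n+1}]$ we use the coupling of Lemma~\ref{l:entropy} with $R=r_{n+1}$, and declare a failure if the views from $B_{r_{n+1}}$ do not coincide throughout. Condition on a successful first step. Since $Z$ is a supermartingale for the first copy, failure on this interval has probability at most $C(4C_12^{-\eta n})^{1/2}$. Choose $n_1$ so large that $2^{n_1}\ge t_*$, that these bounds add up to at most $1/2$ over $n\ge n_1$, and that $r_n\ge\varepsilon_*:=\varepsilon/(32d)$ for all $n$. This gives (a) and (b).
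\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(i)}]
By translation we may take $x=0$. Let $W,W'$ contain the origin in their interiors, let $w(W)\le w(W')$, and put $t_0=w(W)^{-\beta}$. Run the two processes independently up to time $t_0$ and then proceed in steps. Let $\F_k$ be the joint past after $k$ steps, and let $U_k$ be the sum of the two values of $V$ at that time. When no attempt is in progress, we do one of two things. If $U_k>R_0$, we run the copies independently until time has doubled. If $U_k\le R_0$, we start an attempt, rescaled by (A1) and (B2) to the current time. What follows is the usual renewal argument for chains with a drift condition; compare \cite{meyntweedie}.

Every step multiplies time by a factor between $2$ and $2^{n_1}$. By \eqref{eq:drift}, $\Ex(U_{k+1}\mid\F_k)\le\vartheta U_k+C$ with $\vartheta<1$, where $\vartheta$ and $C$ do not depend on $R_0$ or $n_1$. Put $z=2/(1+\vartheta)$ and fix $R_0$ so that $\vartheta u+C\le u/z$ for $u>R_0$. Then, starting from step $k$, the number $\ell$ of steps until $U\le R_0$ satisfies $\Ex(z^\ell\mid\F_k)\le U_k$.

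Let $k_1<k_2<\dots$ be the indices at which attempts start, with $k_{i+1}=\infty$ if the $i$th attempt never fails. Condition on $\F_{k_i}$, and note that $\Ex U_{k_i+k}\le C$ for all $k$. For $z_1\in(1,z^{1/2})$ close to $1$, Jensen's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{l:attempt}(b) give
\[
\Ex\bigl(z_1^{k_{i+1}-k_i};\,k_{i+1}<\infty\bigr)\le\sum_{k\ge1}z_1^k\,\Ex\bigl(U_{k_i+k}^{1/2};\text{ failure at step }k\bigr)\le C .
\]
Also $\Pr(k_{i+1}<\infty)\le1-\delta$. By H\"older's inequality, the left-hand side is at most $1-\delta/2$ if $z_1$ is replaced by a constant $z_2>1$ close enough to $1$. Summing over $i$, we see that there is a last attempt, and that its starting index $k_*$ satisfies $\Ex z_2^{k_*}\le(2/\delta)\Ex U_0$. Its starting time $u_*\le t_02^{n_1k_*}$ therefore satisfies
\[
\Pr(u_*>u)\le C(t_0/u)^\nu\,\Ex U_0,\qquad u>0,
\]
for some $\nu>0$. From time $2^{n_1}u_*$ on, the views from the ball of radius $\varepsilon_*u_*^{-1/\beta}$ coincide. Taking $u=ct/R^\beta$ and using \eqref{eq:V0}, we obtain
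\begin{equation}\label{eq:two}
d_{TV}\bigl([t^{1/\beta}\T_t]_R,[t^{1/\beta}\T'_t]_R\bigr)\le C\bigl(\Theta(W)+\Theta(W')\bigr)\Bigl(\frac{R^\beta}{t\,w(W)^\beta}\Bigr)^\nu,
\end{equation}
where $\Theta(W)=(w(W)/\dist(0,\partial W))^{1/2}$.

Apply \eqref{eq:two} with $t=1$ to two large balls centred at the origin. It shows that the law of $[\T_1]_R$, for the process started from $B_r$, converges in total variation as $r\to\infty$. The limits are consistent in $R$, so they define a random locally finite tessellation $\T_*$ of $\R^d$. By \eqref{eq:two}, the balls $B(y,r)$ give the same limit for every $y$, so $\T_*$ is stationary. If $W'=B_r$, then $t^{1/\beta}\T'_t$ has the law of the fragments at time $1$ of the process started from $B_{t^{1/\beta}r}$. Letting $r\to\infty$ in \eqref{eq:two} gives the estimate in the theorem. The statement about $Y_t$ follows on integrating over $x$, since $\dist(x,\partial W)^{-1/2}$ is integrable over $W$.
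\end{proof}

\section{Examples and final remarks}\label{s:examples}

We begin with kernels and interactions covered by Theorem~\ref{thm:main}(i), and then construct the interaction in part (ii).

\begin{example}\label{ex:q}
Let $K$ split at rate $|K|^\alpha$, $\alpha>0$, along a hyperplane with uniform normal $u$ that cuts off a fraction $\theta$ of its volume. Let $\theta$ be independent of $u$, with density $h/2$, where $h(\theta)=h(1-\theta)$. If $\psi\equiv1$, the expected distribution of volumes solves \eqref{eq:frag} in the sense of measures. Suppose that $h\in L^r(0,1)$ for some $r\in(1,2)$ and that $h$ is bounded below by a positive constant on each compact subset of $(0,1)$. Then (A1) holds with $\beta=d\alpha$. The density of $q(K,\cdot)/a(K)$ with respect to $\Lambda$ is
\[
g(H)=\frac{h(\theta)\,|K\cap H|_{d-1}}{2|K|},
\]
which gives (A3). Let $w_u$ be the width of $K$ in direction $u$ and let $e$ be the direction of a diameter. Then $|K\cap H|_{d-1}\le d|K|/w_u$ and $w_u\ge D(K)|\langle u,e\rangle|$. Hence $\int g^r\,d\Lambda\le CD(K)^{1-r}$, and H\"older's inequality gives (A2) with $\kappa=1-1/r$. The case $\alpha=1$, $h=2$ is the kernel in Theorem~\ref{thm:main}(ii).

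Conditions (A1)--(A3) also hold when $q(K,\cdot)$ is the restriction of $a(K)\Lambda/w(K)$ to the hyperplanes meeting $K$, and $a$ is a positive power of the volume, the mean width or the diameter. The choice $a=w$ gives the isotropic STIT process.
\end{example}

\begin{example}
Let $x_K$ be the centroid of $K$ and $K(y)$ the fragment containing $y$. Put
\[
\psi=F\Bigl(\int_WJ\Bigl(\frac{y-x_K}{D(K)}\Bigr)\,\Gamma(K,K(y),H)\,\frac{dy}{D(K)^d}\Bigr).
\]
Here $F$ is Lipschitz with values in $[M^{-1},M]$, the function $\Gamma$ is bounded and invariant under common translations and dilations, and $|J(y)|\le C(1+|y|)^{-d-\gamma}$. This is an interaction of order $\gamma$, so scaling holds whenever $J$ decays like a power faster than $|y|^{-3d/2}$. For instance, $\Gamma$ may strongly favour cracks parallel to the long axes of other fragments. If the model is rotation invariant, then so is $\T_*$, and the pattern loses all local memory of the orientation of $W$.
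\end{example}

In the next proof a sign is written, very faintly, into one binary digit of the splitting ratios. Fragments read it by a majority vote in a window and write it more strongly into the preceding digit. For $\gamma<d/2$ the window can be smaller at each stage, until the sign has an effect of order one.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(ii)}]
\emph{Step 1: the interaction.} Here $\beta=d$ and $a(K)=|K|$. For a split let $v$ be twice the volume fraction of the smaller piece. Under $q(K,\cdot)/a(K)$ it is uniform on $(0,1)$. Let $e_0,e_1,\dots$ be the Rademacher functions on $(0,1)$, with $e_0=-1$ on $(0,1/2)$ and $e_0=1$ on $(1/2,1)$. They are orthonormal and have mean zero. Fix $\eta>0$ with
\[
2\gamma(1+\eta)(1/d+2\eta)\le1-3\eta .
\]
For a large number $n_0$ put
\[
n_k=n_0^{(1+\eta)^k},\qquad l_k=n_k^{1/d+2\eta},\qquad p_0=\tfrac14,\qquad p_k=l_k^{-\gamma}\quad(k\ge1).
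\]
Then $p_{k+1}^2\ge n_k^{3\eta-1}$, and $P:=\sum_{k\ge1}p_k\le1/4$ for large $n_0$. Let $\sigma(u)=(-1)^j$ if $j^2\le\log u<(j+1)^2$, $j\ge0$, and let $\sigma(u)=1$ for $u<1$. Define
\[
\psi(t,T,K,H)=1+\sum_{k\ge0}p_kS_k\,e_k(v),
\]
where $S_k=S_k(t,T,K)\in\{-1,0,1\}$ is determined as follows. Let $A\supset K$ be the body of $T$ that was a fragment at time $t/n_k$.
\begin{itemize}
\item If $D(A)>l_kD(K)$, then $S_k=0$.
\item Otherwise, if $A$ has birth time $0$, then $S_k=\sigma(t|A|)$.
\item In the remaining case $S_k$ is the sign of the sum $\Sigma$ of the values $e_{k+1}(v)$ over all splits inside $A$ during $(t/2,t)$.
\end{itemize}
Condition (B1) holds with $M=2$, and (B2) is clear. If $r\ge l_kD(K)$, then $S_k$ is determined by $T|_{K^r}$. Indeed, either $A$ and all its descendants appear in this view, or $D(A)>r$ and $S_k=0$. Since $\sum_{i\ge k}p_i\le Cl_k^{-\gamma}$ for all $k$, with $C$ depending on $n_0$, condition (B3) follows. From now on constants do not depend on $n_0$.

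\emph{Step 2: moments.} Let $X$ be an independent uniform point of $W=[0,1]^d$ and let $K_t$ be the fragment containing it. Since $\int_0^1\psi\,dv=1$, each fragment splits at a rate equal to its volume. As $\Ex Y_t^r=\Ex\sum_{K\in\T_t}|K|^{1+r}$, we have
\[
\frac d{dt}\Ex Y_t^r=\Ex\Bigl[Y_t^{r+1}\int_0^1\bigl((v/2)^{1+r}+(1-v/2)^{1+r}-1\bigr)\psi\,dv\Bigr].
\]
For $r=-1$ this gives $\Ex Y_t^{-1}=1+t$. For $r=2$ the derivative is at most $-c(\Ex Y_t^2)^{3/2}$, and for $r=-3/2$ it is at most $C(1+t)^{1/2}$. Hence
\begin{equation}\label{eq:mom}
\Ex(tY_t)^2+\Ex(tY_t)^{-3/2}\le C,\qquad t\ge1.
\end{equation}
Averaging \eqref{eq:V0} over $X$ gives $\Ex(t^{1/d}D(K_t))^\chi\le C$ for $t\ge1$. Thus, for $t,u\ge1$,
\begin{equation}\label{eq:tails}
\Pb\bigl(u^{-1}\le t^{1/d}D(K_t)\le u,\ tY_t\ge u^{-1}\bigr)\ge1-Cu^{-\chi}.
\end{equation}

\emph{Step 3: the sign is transmitted.} Fix $j\ge1$, put $\sigma=(-1)^j$, and let $\epsilon_k(t)=\Pb(S_k(t,T_t,K_t)\ne\sigma)$. We claim that, for $j^2\le\log t<(j+1)^2$,
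\begin{equation}\label{eq:rec}
\epsilon_k(t)\le Cn_k^{-\chi\eta}+4\cdot1_{\{t>n_k^{1-\eta}\}}\sup_{t/2\le s\le t}\epsilon_{k+1}(s).
\end{equation}
Write $n=n_k$ and $A=K_{t/n}$. We use \eqref{eq:tails} with $u=n^\eta$, and we neglect events of probability at most $Cn^{-\chi\eta}$. We have $D(K_t)\ge n^{-\eta}t^{-1/d}$ and $D(A)\le n^\eta(n/t)^{1/d}$, the latter being trivial if $t/n<1$. So $D(A)\le l_kD(K_t)$. If $A=W$, then $S_k=\sigma$. If $t\le n^{1-\eta}$, then $\Pb(A\ne W)\le n^{-\eta}$, and \eqref{eq:rec} follows.

Let $t>n^{1-\eta}$. Applying \eqref{eq:tails} at time $\max\{t/n,1\}$, we may assume that $t|A|\ge n^{1-2\eta}$. Let $F$ be the proportion of points $(s,y)\in(t/2,t)\times A$ such that the fragment containing $y$ at time $s$ has $S_{k+1}\ne\sigma$. Condition on $X$ and $T_{t/n}$. By orthonormality, the compensator of $\sigma\Sigma$ is at least $p_{k+1}(1-2F)t|A|/2$. The difference between $\Sigma$ and its compensator has second moment $t|A|/2$. By Chebyshev's inequality, it is smaller than $p_{k+1}t|A|/4$ in absolute value, except with probability at most
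\[
\frac{8}{p_{k+1}^2\,t|A|}\le8n^{-\eta}.
\]
If it is smaller and $F\le1/4$, then $\Sigma$ has sign $\sigma$. Finally, given the whole process and $A$, the point $X$ is uniform in $A$. Therefore $\Ex F$ is the average of $\epsilon_{k+1}(s)$ over $(t/2,t)$, and Markov's inequality completes the proof of \eqref{eq:rec}.

Let $J_j=\{t:j^2+j\le\log t<(j+1)^2\}$. For $t\in J_j$, the first $k$ with $n_k^{1-\eta}\ge t$ is $O(\log j)$. For large $j$ we can thus iterate \eqref{eq:rec} up to this $k$ without going below time $e^{j^2}$. We obtain
\begin{equation}\label{eq:eps}
\epsilon_0(t)\le\epsilon:=C\sum_{k\ge0}4^kn_k^{-\chi\eta},\qquad t\in J_j .
\end{equation}
Both $\epsilon$ and $P$ tend to $0$ as $n_0\to\infty$.

\emph{Step 4: there is no scaling limit.} Suppose that $s(t)Y_t$ converges in distribution to a variable with values in $(0,\infty)$. By \eqref{eq:mom}, the ratio $s(t)/t$ is eventually bounded away from $0$ and $\infty$, and $1/(s(t)Y_t)$ is uniformly integrable. Its mean $(1+t)/s(t)$ therefore converges. Hence $tY_t$ converges in distribution, and by \eqref{eq:mom} its mean converges to some $\bar y\le C$.

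Let $g(v)=-\frac v2\log\frac v2-(1-\frac v2)\log(1-\frac v2)$. This function is bounded, positive and strictly increasing on $(0,1)$, so $g_0=\int_0^1g\,dv$ and $g_1=\frac14\int_0^1ge_0\,dv$ are positive. We have
\[
-t\frac d{dt}\Ex\log Y_t=\Ex\Bigl[tY_t\int_0^1g\psi\,dv\Bigr]=\Ex\bigl[tY_t(g_0+g_1S_0)\bigr]+O(P).
\]
Integrate over $J_j$ with respect to $dt/t$ and divide by $j+1$, the measure of $J_j$. Since $\Ex|\log(tY_t)|$ is bounded, the left-hand side tends to $1$ as $j\to\infty$. By \eqref{eq:mom}, \eqref{eq:eps} and the Cauchy--Schwarz inequality, we can replace $S_0$ by $(-1)^j$ with an error $O(\epsilon^{1/2})$. Taking even and odd $j$ gives
\[
|1-\bar y(g_0\pm g_1)|\le C(\epsilon^{1/2}+P)
\]
for both signs. This is impossible if $n_0$ is large.
\end{proof}

\begin{remark}
The interaction just constructed leaves the total breakage rate of every fragment equal to its volume. It only biases the position of the crack, by a factor between $1/2$ and $3/2$. It does use the time and the birth times of earlier bodies, as the general splitting kernels of \cite{schreiberthale} may. We have not shown that scaling can fail for an interaction that depends only on the present fragments. Part (i) covers both kinds of interaction.
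\end{remark}

\begin{remark}
The constant $C$ and the exponent $\nu$ obtained in part (i) depend on $q$, $M$, $M_1$ and $\gamma$, and we make no claim that they are optimal. At $\gamma=d/2$ the remainder in Step 2 of Lemma~\ref{l:entropy} is no longer small, and the construction above no longer has summable errors. Neither argument decides that case.
\end{remark}

\end{document}
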